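\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\nk}{\overline{\nabla}}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\sind}{\operatorname{s-ind}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\title{$J$-holomorphic curves in nearly Kähler $S^6$ and\\ the instability of associative singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
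\maketitle
\begin{abstract}
\noindent
Conical singularities of associative submanifolds are modelled on cones over $J$-holomorphic curves in $S^6$. We prove that every such cone other than a plane has positive stability index, so that a generic co-closed $G_2$-structure has no conically singular associative submanifolds. We also show that the Harvey--Lawson cone is the only cone over a torus which can occur in a generic one-parameter family.
\end{abstract}

\section{Introduction}
Gromov--Witten theory is possible because the degenerations of $J$-holomorphic curves are understood. D. Joyce \cite{joyce} and A. Doan and T. Walpuski \cite{doanwalpuski} have proposed similar enumerative theories for associative three-folds in $G_2$-manifolds, where much less is known about degenerations. These proposals rest on the expectation that singular associatives disappear after a generic perturbation of the $G_2$-structure. Along a generic path of structures singularities do occur. The two known models are a transverse pair of planes and the $T^2$-cone of R. Harvey and B. Lawson \cite{harveylawson}.

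For isolated conical singularities, G. Bera \cite{bera} has turned this expectation into a question about the nearly Kähler six-sphere. The link of an associative cone is a $J$-holomorphic curve in $S^6$. Its normal bundle determines an integer, the stability index, which is the codimension in which the singularity appears. A cone of index zero would model a singularity of codimension zero. The problem is to decide whether there is such a cone.

Apart from great spheres, $J$-holomorphic curves in $S^6$ fall into three classes \cite{bvw}. The first consists of R. Bryant's null-torsion curves \cite{bryant}, which come from holomorphic data. The second consists of curves in a great $S^5$, which are links of special Lagrangian cones. Bera shows that the index is greater than four in the first class. In the second class, where there is earlier work of M. Haskins \cite{haskins}, he shows that it is at least one and determines the equality case. The remaining curves are linearly full with non-zero torsion. They are governed by the affine Toda equations for $\mathfrak{g}_2$ \cite{bpw} and are locally the general solution of the $J$-holomorphic curve equation. To our knowledge, positivity of the index has been open for this class.

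The aim of this article is to prove positivity for all curves. We take our point of view from B. Aslan's study of the corresponding class in nearly Kähler $\mathbb{CP}^3$, the transverse curves \cite{aslan}. There, curves without a Weierstraß parametrisation are understood through the holomorphic structure which the nearly Kähler connection induces on the normal bundle, and through the family of curves produced by a Bonnet-type theorem. In $S^6$, the stability index counts small eigenvalues of the Cauchy--Riemann operator of this holomorphic structure, and the Bonnet family is a source of eigensections.

\subsection*{Summary of Results}
Let $X\subset S^6$ be a closed $J$-holomorphic curve which is not a great sphere, and let $C$ be its cone. The stability index $\sind(C)$ and Bera's transversality theorem are recalled in \textbf{section \ref{section background}}. In \textbf{section \ref{section dirac}} we observe that the relevant operator $D$ on the normal bundle is, up to sign, the $J$-antilinear part of the ordinary Laplacian on octonion-valued functions. If $2m(X)$ denotes the number of eigenvalues of $D$ in $(-2,2)$, then
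\[\sind(C)\geq m(X)-7.\]
Translations of $\R^7$ account for $m(X)\geq 7$, so the task is to find further eigenvalues. For curves in a great $S^5$ they can be written down, which we review in \textbf{section \ref{section S5}}.

\textbf{Section \ref{section full}} treats linearly full curves. We compute a trace over the products of coordinate functions and translations, and show that the translations are not able to account for all of it. The estimate involves neither the genus nor the curvature of $X$. This leads to our main result, Theorem \ref{main}, which states that
\[\sind(C)\geq 1\]
for every associative cone with smooth link other than a plane. By Corollary \ref{generic}, a generic co-closed $G_2$-structure has no conically singular associative submanifolds.

In \textbf{section \ref{section one}} we turn to cones of index one, which are the ones visible in generic paths. On a linearly full torus, the Bonnet family yields an eigensection which is not a translation. It follows in Theorem \ref{indexone} that the Harvey--Lawson cone and the pairs of planes are the only cones of index one whose link is disconnected, has genus at most one, or is antipodally symmetric. We do not complete the classification of index one: linearly full curves of genus at least two without this symmetry remain open.

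\section{Background}
\label{section background}
\subsection{The nearly Kähler structure on $S^6$}
Identify $\R^7$ with the imaginary part of the octonions $\OO$. Left multiplication $L_u$ by $u\in\R^7$ is skew-symmetric and
\begin{equation}
\label{clifford}
L_uL_v+L_vL_u=-2\langle u,v\rangle .
\end{equation}
If $H\subset\OO$ is a quaternion subalgebra, then the Cayley--Dickson formula \cite{harveylawson} gives
\begin{equation}
\label{cayley}
H\cdot H^\perp\subset H^\perp,\qquad H^\perp\cdot H^\perp\subset H,\qquad p(qn)=(qp)n\quad\text{for } p,q\in H,\ n\in H^\perp .
\end{equation}
The almost complex structure at $x\in S^6$ is $J=L_x$. We let $J$ act on all of $\OO$.

Throughout, a $J$-holomorphic curve is a closed embedded surface $X\subset S^6$, possibly disconnected, whose tangent planes are $J$-invariant. It is called linearly full if it spans $\R^7$. We write $x$ for the position vector and $x_a=\langle x,a\rangle$ for $a\in \R^7$. Let $e_1,e_2=xe_1$ be a local orthonormal frame of $TX$. Then $H=\mathrm{span}(1,x,e_1,e_2)$ is a bundle of quaternion subalgebras, and
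\[X\times\OO=H\oplus\nu ,\]
where $\nu$ is the normal bundle of $X$ in $S^6$. The projection onto $\nu$ is denoted by $V\mapsto V^\perp$. By \eqref{cayley},
\begin{equation}
\label{e2}
e_2n=e_1(Jn)\qquad\text{for } n\in\nu .
\end{equation}

For tangent vector fields $\xi,\eta$, the normal component of $\partial_\xi(x\eta)=\xi\eta+x\,\partial_\xi\eta$ reads $\sff(\xi,J\eta)=J\sff(\xi,\eta)$. So the second fundamental form is complex bilinear. In particular $X$ is minimal, and together with \eqref{e2} we obtain
\begin{equation}
\label{minimal}
\Delta x=2x,\qquad \sum_i e_i\,\sff(e_i,\xi)=0 .
\end{equation}
Here $\Delta$ is the non-negative Laplacian of $X$. All $L^2$ products are real and are taken with respect to the area measure, rescaled to have total mass one.

\subsection{The stability index}
The cone $C$ over a surface $X\subset S^6$ is associative if and only if $X$ is $J$-holomorphic. By R. McLean \cite{mclean}, its infinitesimal deformations are the normal fields in the kernel of the Fueter operator. For a field $r^\lambda\psi$ with $\psi\in\Gamma(\nu)$ this condition reads
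\begin{equation}
\label{fueter}
\lambda\, x\psi+\sum_i e_i\nabla^\perp_{e_i}\psi=0 .
\end{equation}
Let $d_\lambda$ be the real dimension of the space of solutions.

\begin{defn}
\label{defindex}
We put
\[m(X)=\frac{d_{-1}}{2}+\sum_{-1<\lambda<1}d_\lambda .\]
The stability index of $C$ in the sense of \cite{bera} is
\[\sind(C)=m(X)-7+(d_1-\dim \mathcal{Z}),\]
where $\mathcal{Z}$ is the stratum of the moduli space of $J$-holomorphic curves which contains $X$.
\end{defn}

Tangent vectors to $\mathcal{Z}$ solve \eqref{fueter} with $\lambda=1$. Hence $\dim\mathcal{Z}\leq d_1$ and
\begin{equation}
\label{lower}
\sind(C)\geq m(X)-7 .
\end{equation}
Nothing else about $\mathcal{Z}$ will be used. The index is equal to one for a pair of associative planes meeting only at the origin, and for the Harvey--Lawson cone
\[C_{HL}=\{z\in\C^3\mid |z_1|=|z_2|=|z_3|,\ z_1z_2z_3\in\R^{\geq0}\}\subset\C^3\oplus\R ,\]
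see \cite{bera}.

A compact associative submanifold is called conically singular if it has a finite non-empty set of singular points, and near each of them converges at a polynomial rate to a non-planar cone over a $J$-holomorphic curve. The following result is needed only for Corollaries \ref{generic} and \ref{paths}.

\begin{thm}[Bera \cite{bera}]
\label{berathm}
For a generic co-closed $G_2$-structure on a closed seven-manifold, no conically singular associative submanifold has a singularity modelled on a cone with $\sind(C)>0$. Along a generic path of co-closed $G_2$-structures, none has a singularity modelled on a cone with $\sind(C)>1$.
\end{thm}

\section{The Dirac operator of a $J$-holomorphic curve}
\label{section dirac}
Equation \eqref{fueter} is an eigenvalue problem on $\nu$. In this section we extend it to the trivial bundle $X\times\OO$, where it can be compared with the Laplacian on functions.

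\subsection{The antilinear part of the Laplacian}
Let $V\colon X\to\OO$ be smooth. The product rule and \eqref{minimal} give
\[\Delta(xV)=2xV+x\Delta V-2\sum_ie_i\,\partial_{e_i}V .\]
Since $J^{-1}=-J$, we can define a first order operator by
\begin{equation}
\label{defD}
DV=\frac12\left(J^{-1}\Delta J-\Delta\right)V=V+x\Bigl(\sum_ie_i\,\partial_{e_i}V\Bigr).
\end{equation}

\begin{prop}
\label{propD}
The operator $D$ is elliptic and self-adjoint, and it satisfies
\begin{equation}
\label{commutator}
JD=-DJ=\frac12(\Delta J-J\Delta),\qquad \|(D-1)V\|^2\leq 2\|\dd V\|^2 .
\end{equation}
It preserves $\Gamma(H)$ and $\Gamma(\nu)$. Its restriction $D_\nu$ to $\Gamma(\nu)$ has exactly $2m(X)$ eigenvalues in $(-2,2)$, counted with multiplicity.
\end{prop}
\begin{proof}
The first expression in \eqref{defD} shows that $D$ is self-adjoint and gives the commutation relations. By \eqref{clifford}, the second shows that $D$ is elliptic and that $|(D-1)V|\leq|\partial_{e_1}V|+|\partial_{e_2}V|\leq\sqrt2\,|\dd V|$.

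Let $V$ be a section of $H$ whose component in $TX$ is $\xi$. Then $(\partial_{e_i}V)^\perp=\sff(e_i,\xi)$. Left multiplication by elements of $H$ preserves both $H$ and $\nu$, so $(DV)^\perp=0$ by \eqref{minimal}. Thus $D$ preserves $\Gamma(H)$, and by self-adjointness also $\Gamma(\nu)$. Consequently
\begin{equation}
\label{Dnu}
D_\nu\psi=\psi+x\Bigl(\sum_ie_i\nabla^\perp_{e_i}\psi\Bigr).
\end{equation}
Multiplying \eqref{fueter} by $x$ turns it into $D_\nu\psi=(\lambda+1)\psi$. As $J$ exchanges the eigenspaces for $\mu$ and $-\mu$, the last statement follows from Definition \ref{defindex}.
\end{proof}

\subsection{Holomorphic sections of the normal bundle}
The nearly Kähler connection induces the complex linear connection $\nk=\frac12(\nabla^\perp+J^{-1}\nabla^\perp J)$ on $\nu$, and with it a holomorphic structure. The endomorphisms $L_xL_{e_i}$ anticommute with $J$. Inserting \eqref{Dnu} into $D_\nu=\frac12(D_\nu-J^{-1}D_\nu J)$ and using \eqref{e2} therefore gives
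\[D_\nu=\sum_iL_xL_{e_i}\nk_{e_i}=L_xL_{e_1}\bigl(\nk_{e_1}+J\nk_{e_2}\bigr).\]
Hence the kernel of $D_\nu$ is $H^0(X,\nu)$, and
\begin{equation}
\label{h0}
m(X)\geq h^0(X,\nu)+d_0 .
\end{equation}

Let $s+it$ be a local holomorphic coordinate and $\sigma=\sff(\partial_s,\partial_s)$, so that $J\sigma=\sff(\partial_s,\partial_t)$. The Codazzi equations of a minimal surface are
\[\nabla^\perp_t\sigma=\nabla^\perp_s(J\sigma),\qquad \nabla^\perp_s\sigma=-\nabla^\perp_t(J\sigma).\]
They imply
\[2(\nk_s+J\nk_t)\sigma=\nabla^\perp_s\sigma+\nabla^\perp_t(J\sigma)+J\bigl(\nabla^\perp_t\sigma-\nabla^\perp_s(J\sigma)\bigr)=0 .\]
We have recovered the fact that $\sff\colon TX\otimes_\C TX\to\nu$ is holomorphic \cite{bryant}. The line bundle $TX\otimes_\C TX$ has five independent holomorphic sections on a sphere and one on a torus. This proves the following.

\begin{lma}
\label{lowgenus}
Let $X$ be connected and not totally geodesic. Then the zeros of $\sff$ are isolated. Moreover $h^0(X,\nu)\geq5$ if $X$ is a sphere, and $h^0(X,\nu)\geq1$ if $X$ is a torus.
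\end{lma}

The section on a torus is the counterpart of the holomorphic section found for transverse tori in $\mathbb{CP}^3$ in \cite{aslan}. R. Kusner and P. Wang use a similar one to estimate the Morse index of minimal tori in $S^4$ \cite{kusnerwang}.

\subsection{Translations}
By \eqref{minimal} and \eqref{Dnu}, a section $\psi$ of $\nu$ satisfies
\begin{equation}
\label{criterion}
D_\nu\psi=\psi\qquad\text{whenever}\qquad\nabla^\perp\psi=-\sff(\cdot,w)\ \text{ for a tangent vector field } w .
\end{equation}
For a constant $a\in\R^7$ this applies to $\psi=a^\perp$ with $w=\nabla x_a$. Let $\TT=\{a^\perp\mid a\in\R^7\}$. Then $D_\nu$ acts by $1$ on $\TT$ and by $-1$ on $J\TT$.

\begin{lma}
\label{translations}
Let $X$ be connected. Then $\dim\TT=4$ if $X$ is totally geodesic, and $\dim\TT=7$ otherwise.
\end{lma}
\begin{proof}
The first case is clear. In the second, suppose $a^\perp=0$, so that $\sff(\cdot,\nabla x_a)=0$. Since $\sff$ is complex bilinear, $\nabla x_a$ vanishes on the open set where $\sff\neq0$. There $a$ is a multiple of $x$, which is only possible for $a=0$.
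\end{proof}

\section{Curves in a great five-sphere}
\label{section S5}
The cones over these curves are special Lagrangian, and their stability index is treated in \cite{bera}, following \cite{haskins}. We include the short computation because we need the statement for $m(X)$.

Let $X$ be connected and orthogonal to a unit vector $a\in\R^7$. Then $a$ is a section of $\nu$. For a tangent vector field $\xi$, \eqref{cayley} shows that $\xi a$ is normal and
\[\nabla^\perp_{e_i}(\xi a)=\bigl(\nabla_{e_i}\xi-\langle\xi,e_i\rangle x\bigr)a .\]
Put $\delta\xi=\sum_i(\nabla_{e_i}\xi)e_i$. This is a combination of $1$ and $x$ whose coefficients are, up to sign, the divergence and the curl of $\xi$. Using \eqref{cayley} and $x\xi x=\xi$ we get
\begin{equation}
\label{Dxi}
D_\nu(\xi a)=\xi a+x\bigl((\delta\xi-x\xi)a\bigr)=x\bigl((\delta\xi)a\bigr).
\end{equation}
So harmonic vector fields give elements of the kernel of $D_\nu$.

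Now let $\Delta f=\lambda f$ with $\lambda>0$ and take $\xi=(\nabla f)x=-J\nabla f$. Then $\delta\xi=-\lambda fx$, and \eqref{Dnu} and \eqref{Dxi} become
\begin{equation}
\label{Df}
D_\nu(fa)=fa+\xi a,\qquad D_\nu(\xi a)=\lambda fa .
\end{equation}
Thus $\frac12+\sqrt{\frac14+\lambda}$ is an eigenvalue of $D_\nu$. It lies in $(1,2)$ if $0<\lambda<2$.

\begin{prop}
\label{nonfull}
Let $X$ be connected, not totally geodesic and not linearly full. Then $m(X)\geq8$. If equality holds, then $C$ is $G_2$-congruent to $C_{HL}$.
\end{prop}
\begin{proof}
Let $g$ be the genus. We have $h^0(X,\nu)\geq g$ by \eqref{Dxi}, and $h^0(X,\nu)\geq5$ for $g=0$. So \eqref{h0} and Lemma \ref{translations} give $m(X)\geq8$.

In the case of equality $X$ is a torus, and by \eqref{Df} the first non-zero eigenvalue of $\Delta$ is $2$. A torus which is minimally immersed in a sphere by first eigenfunctions is flat \cite{elsoufiilias}. An associative cone in a hyperplane $\C^3\subset\R^7$ is special Lagrangian \cite{harveylawson}, so $X$ is a flat minimal Legendrian torus in $S^5$. Such a torus is congruent to the link of $C_{HL}$ \cite{loy,haskins}.
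\end{proof}

\section{Linearly full curves}
\label{section full}
For a linearly full curve of higher genus we have no formula for eigensections with eigenvalue in $(-2,2)$ beyond $\TT\oplus J\TT$. Instead, we detect them by summing over a family of test sections.

\subsection{A trace formula}
Summing over the sections $a^\perp$ goes back to J. Simons \cite{simons}, and T. Colding and W. Minicozzi use their products with eigenfunctions as test sections on self-shrinkers \cite{coldingminicozzi}. We arrange the sum as in P. Kröger's averaging argument \cite{kroger}.

Let $f_1,\dots,f_n$ be orthonormal functions with $\Delta f_k=\lambda_kf_k$, and let $a_1,\dots,a_8$ be an orthonormal basis of $\OO$. Denote by $\pi$ the orthogonal projection of $L^2(X,\OO)$ onto the span of the functions $f_ka_l$. Since $D_\nu a_l^\perp=a_l^\perp$,
\[D_\nu(f_ka_l^\perp)=f_ka_l^\perp+L_xL_{\nabla f_k}a_l^\perp .\]
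The two summands are pointwise orthogonal, because $L_xL_{\nabla f_k}$ is skew-symmetric by \eqref{clifford}. Furthermore, $\sum_l|a_l^\perp|^2=4$ at every point. Hence
\[\sum_{k,l}\Bigl(4\|f_ka_l^\perp\|^2-\|D_\nu(f_ka_l^\perp)\|^2\Bigr)=4\sum_k\bigl(3\|f_k\|^2-\|\nabla f_k\|^2\bigr).\]
For a normal section $\psi$ we have $\sum_{k,l}\langle\psi,f_ka_l^\perp\rangle^2=\|\pi\psi\|^2$. Expanding the left hand side in eigensections gives the next lemma.

\begin{lma}
\label{trace}
Let $\psi_1,\psi_2,\dots$ be an orthonormal basis of $L^2(X,\nu)$ with $D_\nu^2\psi_j=\mu_j^2\psi_j$. Then
\[\sum_j(4-\mu_j^2)\|\pi\psi_j\|^2=4\sum_{k=1}^n(3-\lambda_k).\]
\end{lma}

\begin{crl}
\label{area}
There is a universal constant $c>0$ such that every connected $J$-holomorphic curve of genus $g$ satisfies $m(X)\geq c\,\mathrm{Area}(X)/(g+1)$.
\end{crl}
\begin{proof}
Apply Lemma \ref{trace} to all $n$ eigenfunctions with $\lambda_k\leq2$. At most $2m(X)$ terms on the left are positive and each is at most $4$, so $2m(X)\geq n$. By N. Korevaar's theorem \cite{korevaar}, the $k$-th non-zero eigenvalue of $\Delta$ is at most a universal multiple of $(g+1)k/\mathrm{Area}(X)$. This bounds $n$ from below as required.
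\end{proof}

From now on let $X$ be connected and linearly full, and let $f_1,\dots,f_7$ be an orthonormal basis of the space of coordinate functions $x_a$. Then $\pi$ is the projection onto
\[\LL=\{V\colon X\to\OO\mid V\text{ is the restriction of a linear map }\R^7\to\OO\}.\]
All $\lambda_k$ are equal to $2$. Dropping the non-positive terms in Lemma \ref{trace} leaves
\begin{equation}
\label{28}
\sum_{|\mu_j|<2}(4-\mu_j^2)\|\pi\psi_j\|^2\geq28 .
\end{equation}
It remains to show that $\TT\oplus J\TT$ contributes less than $28$ to this sum.

\subsection{The linear part of an eigensection}
The Laplacian acts on $\LL$ as the scalar $2$, while $JD$ is a commutator with $\Delta$. So \eqref{commutator} implies
\begin{equation}
\label{linearidentities}
\langle J\varphi,D\chi\rangle=0,\qquad\|(D-1)\chi\|^2\leq4\|\chi\|^2\qquad\text{for all }\varphi,\chi\in\LL .
\end{equation}
On the other hand, $DV=V$ implies $\langle JV,DJV\rangle=-\|V\|^2$. Therefore $V$ and $JV$ cannot both be linear. The following lemma is a quantitative form of this observation.

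\begin{lma}
\label{key}
If $V\colon X\to\OO$ satisfies $DV=V$, then
\[\|\pi V\|^2+\|\pi JV\|^2\leq\frac32\|V\|^2 .\]
\end{lma}
\begin{proof}
Assume $\|V\|=1$. Put $\varphi=\pi V$, $\chi=\pi JV$, $p=\|\varphi\|^2$ and $q=\|\chi\|^2$. Since $\langle\varphi,V\rangle=p$ and $\langle\chi,JV\rangle=q$, we can write
\[\varphi=pV+u,\qquad\chi=qJV+v,\]
where $u\perp V$, $v\perp JV$, $\|u\|^2=p(1-p)$ and $\|v\|^2=q(1-q)$. Note that $DJV=-JV$, so $Dv$ is also orthogonal to $JV$.

The two statements in \eqref{linearidentities} now become
\[pq=\langle Ju,Dv\rangle,\qquad4q^2+\|(D-1)v\|^2\leq4q .\]
The second says $\|(D-1)v\|\leq2\|v\|$, and hence $\|Dv\|\leq3\|v\|$. Inserting this into the first gives $pq\leq3\|u\|\|v\|$, which implies
\[pq\leq9(1-p)(1-q).\]
With $s=p+q$ and $pq\leq s^2/4$ we obtain
\[0\leq9-9s+8pq\leq9-9s+2s^2=(3-2s)(3-s).\]
As $s\leq2$, it follows that $s\leq3/2$.
\end{proof}

Constant functions also satisfy $DV=V$. They are not normal fields, but since $D$ is defined on all $\OO$-valued functions we may subtract them before applying the lemma.

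\begin{lma}
\label{budget}
If $\psi_1,\dots,\psi_7$ is an orthonormal basis of $\TT$, then
\[\sum_{j=1}^7\bigl(\|\pi\psi_j\|^2+\|\pi J\psi_j\|^2\bigr)\leq\frac{17}{2}.\]
\end{lma}
\begin{proof}
Write $\psi_j=c_j+V_j$, where $c_j\in\OO$ is the mean value of $\psi_j$. Then $DV_j=V_j$ and $\|V_j\|^2=1-|c_j|^2$. Elements of $\LL$ have mean zero, so $\pi\psi_j=\pi V_j$. The function $Jc_j=xc_j$ lies in $\LL$ and is orthogonal to $JV_j$, so $\|\pi J\psi_j\|^2=|c_j|^2+\|\pi JV_j\|^2$. By Lemma \ref{key},
\[\|\pi\psi_j\|^2+\|\pi J\psi_j\|^2\leq|c_j|^2+\frac32\bigl(1-|c_j|^2\bigr).\]
Finally, each $a_l^\perp$ lies in $\TT$, which gives
\[\sum_j|c_j|^2=\sum_{j,l}\langle\psi_j,a_l^\perp\rangle^2=\sum_l\|a_l^\perp\|^2=4 .\]
The sum in question is thus at most $4+\frac32(7-4)=\frac{17}{2}$.
\end{proof}

\subsection{Positivity of the stability index}
\begin{thm}
\label{main}
Let $X\subset S^6$ be a closed $J$-holomorphic curve which is not a single great two-sphere. Then $m(X)\geq8$. In particular, every non-planar associative cone with smooth link satisfies $\sind(C)\geq1$.
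\end{thm}
\begin{proof}
The number $m$ is additive over connected components, and each component contributes at least four by Lemma \ref{translations}. So we may assume that $X$ is connected. By Proposition \ref{nonfull} we may also assume that it is linearly full.

On the $14$-dimensional space $\TT\oplus J\TT$ we have $D_\nu^2=1$. By Lemma \ref{budget}, its contribution to the left hand side of \eqref{28} is at most
\[3\cdot\frac{17}{2}<28 .\]
Hence $D_\nu$ has an eigensection orthogonal to $\TT\oplus J\TT$ with eigenvalue in $(-2,2)$. Proposition \ref{propD} gives $2m(X)>14$. The integer $m(X)$ is therefore at least $8$, and \eqref{lower} completes the proof.
\end{proof}

Combining this with Theorem \ref{berathm} gives the statement announced in the introduction.

\begin{crl}
\label{generic}
A generic co-closed $G_2$-structure on a closed seven-manifold admits no conically singular associative submanifold.
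\end{crl}

\section{Cones of stability index one}
\label{section one}
By Theorem \ref{main} and \eqref{lower}, a cone of index one has $m(X)=8$. We now exclude this value for two kinds of linearly full curves.

\subsection{The Bonnet family of a torus}
For $\theta\in\R$ let $\sff_\theta(\xi,\eta)=\sff(\xi,e^{\theta J}\eta)$, and define $S^\theta_\psi$ by $\langle S^\theta_\psi\xi,\eta\rangle=\langle\sff_\theta(\xi,\eta),\psi\rangle$. The tensor $\sff_\theta$ is symmetric and trace-free, and its $(2,0)$-part is $e^{i\theta}$ times that of $\sff$. Hence it satisfies the equations of Gauß, Codazzi and Ricci for the same metric and the same normal connection. Equivalently, the metric connection
\begin{equation}
\label{family}
\nabla^\theta_\xi(u,w,\psi)=\bigl(\partial_\xi u-\langle\xi,w\rangle,\ \nabla_\xi w+u\xi-S^\theta_\psi\xi,\ \nabla^\perp_\xi\psi+\sff_\theta(\xi,w)\bigr)
\end{equation}
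on $\R\oplus TX\oplus\nu$ is flat. For $\theta=0$ it is the ordinary derivative of the $\R^7$-valued function $ux+w+\psi$.

By Bonnet's theorem, these connections define a circle of minimal immersions of the universal cover of $X$, as for transverse curves in \cite{aslan}. In general they do not descend to $X$. On a torus their holonomy is abelian, a fact which underlies N. Hitchin's work on harmonic tori \cite{hitchin}. Together with the odd dimension of $\R^7$, it ensures that one translation field of each nearby immersion does descend.

\begin{prop}
\label{tori}
A linearly full $J$-holomorphic torus has $d_0\geq8$ and $m(X)\geq9$.
\end{prop}
\begin{proof}
The holonomy of $\nabla^\theta$ is generated by two commuting orthogonal transformations of $\R^7$. They split $\R^7$ into invariant planes and lines, and there is at least one line. Fix $\theta\in(0,\pi)$ so small that neither generator has the eigenvalue $-1$. Then both act trivially on the line, so there is a non-zero parallel section $(u,w,\psi)$ on $X$. By \eqref{family},
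\[w=\nabla u,\qquad\Delta u=2u,\qquad\nabla^\perp\psi=-\sff(\cdot,e^{\theta J}\nabla u).\]
In particular $D_\nu\psi=\psi$ by \eqref{criterion}.

Suppose that $\psi=a^\perp$ for some $a\in\R^7$, where $a=0$ is allowed. Then $\sff(\cdot,e^{\theta J}\nabla u-\nabla x_a)=0$. Since $\sff$ is complex bilinear with isolated zeros, this means
\[\sin\theta\,J\nabla u=\nabla(x_a-\cos\theta\,u).\]
The left hand side is divergence-free and the right hand side is a gradient, so both vanish. Hence $u$ and $x_a$ are constant. Both solve $\Delta f=2f$, so they are zero. Since $X$ is linearly full, $a=0$. Thus $(u,w,\psi)=0$, which is a contradiction.

So $\psi\notin\TT$ and $d_0\geq8$. Lemma \ref{lowgenus} and \eqref{h0} give $m(X)\geq9$.
\end{proof}

\subsection{Antipodally symmetric curves}
\begin{prop}
\label{antipodal}
If $X$ is connected and linearly full and $X=-X$, then $m(X)\geq9$.
\end{prop}
\begin{proof}
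The involution $\iota V(x)=V(-x)$ preserves $\Gamma(\nu)$, commutes with $\Delta$ and anticommutes with $J$. By \eqref{defD} it commutes with $D$. Elements of $\LL$ are odd under $\iota$ and elements of $\TT$ are even. So $\TT$ contributes nothing to \eqref{28}, while $J\TT$ contributes at most $21$.

Suppose $m(X)=8$. Then the remaining eigensections with eigenvalue in $(-2,2)$ span a plane which is invariant under $\iota$ and $J$, and on which $D_\nu^2$ is a scalar. This plane has an orthonormal basis $\psi,J\psi$ with $\psi$ even, so it contributes at most $4$. The total is at most $25$, contradicting \eqref{28}.
\end{proof}

\subsection{Singularities in generic paths}
\begin{thm}
\label{indexone}
Let $C$ be a non-planar associative cone with smooth link $X$ and $\sind(C)=1$. Then one of the following holds.
\begin{itemize}
\item $C$ is a pair of associative planes meeting only at the origin.
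\item $C$ is $G_2$-congruent to the Harvey--Lawson cone.
\item $X$ is connected and linearly full, has genus $g\geq2$ and area at most $8(g+1)/c$, and $X\neq-X$.
\end{itemize}
Here $c$ is the constant of Corollary \ref{area}.
\end{thm}
\begin{proof}
We have $m(X)=8$. A totally geodesic component contributes at least $4$ to $m(X)$, and by Theorem \ref{main} any other component contributes at least $8$. So a disconnected link consists of two great spheres. If $X$ is connected and not linearly full, Proposition \ref{nonfull} applies. If it is connected and linearly full, then Lemma \ref{lowgenus} and \eqref{h0} exclude genus zero, Proposition \ref{tori} excludes genus one, and Proposition \ref{antipodal} excludes $X=-X$. The area bound is Corollary \ref{area}.
\end{proof}

Applying Theorem \ref{berathm} once more gives the following.

\begin{crl}
\label{paths}
Consider a conical singularity of an associative submanifold which occurs along a generic path of co-closed $G_2$-structures. If its link is disconnected, then it is modelled on a transverse pair of planes. If its link is connected of genus at most one, then it is modelled on the Harvey--Lawson cone.
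\end{crl}

\begin{rmk}
We do not know whether the third case of Theorem \ref{indexone} occurs. The proof of Theorem \ref{main} shows that the eigensections outside $\TT\oplus J\TT$ contribute at least $5/2$ to \eqref{28}, whereas our estimates allow a single pair $\psi,J\psi$ to contribute up to $8$.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{aslan} B. Aslan, \emph{Transverse $J$-holomorphic curves in nearly Kähler $\mathbb{CP}^3$}, arXiv:2101.03845 (2021).
\bibitem{bera} G. Bera, \emph{Deformations and desingularizations of conically singular associative submanifolds}, arXiv preprint (2025).
\bibitem{bpw} J. Bolton, F. Pedit and L. Woodward, \emph{Minimal surfaces and the affine Toda field model}, J. Reine Angew. Math. 459 (1995).
\bibitem{bvw} J. Bolton, L. Vrancken and L. Woodward, \emph{On almost complex curves in the nearly Kähler 6-sphere}, Quart. J. Math. Oxford 45 (1994).
\bibitem{bryant} R. Bryant, \emph{Submanifolds and special structures on the octonians}, J. Differential Geom. 17 (1982).
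\bibitem{coldingminicozzi} T. Colding and W. Minicozzi, \emph{Complexity of parabolic systems}, Publ. Math. IHÉS 132 (2020).
\bibitem{doanwalpuski} A. Doan and T. Walpuski, \emph{On counting associative submanifolds and Seiberg--Witten monopoles}, Pure Appl. Math. Q. 15 (2019).
\bibitem{elsoufiilias} A. El Soufi and S. Ilias, \emph{Riemannian manifolds admitting isometric immersions by their first eigenfunctions}, Pacific J. Math. 195 (2000).
\bibitem{harveylawson} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982).
\bibitem{haskins} M. Haskins, \emph{The geometric complexity of special Lagrangian $T^2$-cones}, Invent. Math. 157 (2004).
\bibitem{hitchin} N. Hitchin, \emph{Harmonic maps from a 2-torus to the 3-sphere}, J. Differential Geom. 31 (1990).
\bibitem{joyce} D. Joyce, \emph{Conjectures on counting associative 3-folds in $G_2$-manifolds}, Proc. Sympos. Pure Math. 99 (2018).
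\bibitem{korevaar} N. Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. 37 (1993).
\bibitem{kroger} P. Kröger, \emph{Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space}, J. Funct. Anal. 106 (1992).
\bibitem{kusnerwang} R. Kusner and P. Wang, \emph{On the index of minimal 2-tori in the 4-sphere}, J. Reine Angew. Math. 806 (2024).
\bibitem{loy} G. Ludden, M. Okumura and K. Yano, \emph{A totally real surface in $CP^2$ that is not totally geodesic}, Proc. Amer. Math. Soc. 53 (1975).
\bibitem{mclean} R. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. 6 (1998).
\bibitem{simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968).
\end{thebibliography}
\end{document}
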